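\documentclass[11pt,leqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Ground States of Nonlocal-Interaction Energies]{A Short Proof of the Existence of Ground States of Nonlocal-Interaction Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp criterion of Simione, Slep\v{c}ev and Topaloglu for a nonlocal-interaction energy to attain its infimum over probability measures. One inequality replaces concentration compactness. If the infimum lies below the value of the potential at infinity, then a measure centered at its coordinate medians has mass outside a fixed cube bounded by a constant times its excess energy. The inequality is proved by cutting the measure along a hyperplane.
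\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are concerned with the question of when the energy
\begin{equation}\label{eq:energy}
E(\mu):=\int_{\rn}\!\int_{\rn} w(x-y)\,d\mu(x)\,d\mu(y)
\end{equation}
has a ground state, that is, a measure in the space $\Prob(\rn)$ of Borel probability measures at which
\[
I:=\inf_{\mu\in\Prob(\rn)}E(\mu)
\]
is attained. Such energies describe large systems of particles with pair potential $w$. The existence of a ground state reflects the tendency of the system to form a cluster instead of spreading out.

Simione, Slep\v{c}ev and Topaloglu \cite{SST} answered this question for radial, lower-semicontinuous, locally integrable potentials. If $w\to\infty$ at infinity, a ground state always exists. If $w\to0$ at infinity, one exists exactly when some probability measure has nonpositive energy. We give a simpler proof of both statements under the original hypotheses.

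\medskip

The difficulty is to show that minimizing sequences are tight up to translation. In \cite{SST} this is done with Lions' concentration-compactness lemma \cite{Lions}, by excluding first vanishing and then, in several cases, dichotomy. Carazzato, Pratelli and Topaloglu \cite[Proposition 6]{CPT}, working with particle approximations, exclude dichotomy more briefly but still rely on Lions' lemma. That lemma can be traded for the compactification of Mukherjee and Varadhan \cite{MV}, which then carries the work. It can also be traded for the extraction of a nonzero vague limit followed by a splitting of the energy in the manner of Brezis and Lieb \cite{BL}, which keeps the same two steps.

Ca\~nizo, Carrillo and Patacchini \cite{CCP} took a different route, independently of \cite{SST}. They minimize on balls and bound the diameter of the constrained minimizers, using the Euler--Lagrange equation and a monotonicity hypothesis on the tail of $w$. Shu \cite[Theorem 1.1]{Shu} combines the results of \cite{SST} and \cite{CCP} and obtains a uniform diameter bound without that hypothesis.

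Our proof rests on two observations. First, the kernel $w-I$ gives nonnegative energy to every finite nonnegative measure. Hence, if a probability measure $\mu$ is cut in two, the interaction between the pieces is at most $E(\mu)-I$. Second, however diffuse $\mu$ may be, at least half of its mass lies behind a median hyperplane. In the only nontrivial case, $w-I$ is bounded below by a positive constant at long range, so all mass far in front of that hyperplane pays a definite price. Tightness follows directly. We need no alternative between vanishing and dichotomy, no auxiliary minimization problem, and no Euler--Lagrange equation.

The ingredients have precedents. The first observation is a form of the quadratic scaling used against dichotomy in \cite{SST,CPT}. The closest arguments we know are \cite[Lemma 2.6]{CCP} and \cite[Lemma 2]{CPT}. They likewise separate near from far mass in the potential at a point, but they apply to exact minimizers and use the Euler--Lagrange equation. Cuts by hyperplanes were used for the liquid drop model by Frank, Killip and Nam \cite{FKN}. Cutting next to a layer of small mass is a standard device, and centering at medians is classical in probability. We have not found the resulting estimate, Lemma \ref{lem:tail}, in the literature.

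\subsection{Outline.}
Section \ref{sec:hypo} lists the hypotheses and proves lower-semicontinuity of the energy and the tail estimate. In Section \ref{sec:existence} we deduce Theorems \ref{thm:blow-up} and \ref{thm:vanish}, which are Theorems 3.1 and 3.2 of \cite{SST}. The only results we quote are three textbook facts on weak convergence. Section \ref{sec:stability}, which is not needed for the existence theorems, gives a short derivation of the link with $H$-stability.

\section{Hypotheses and Preliminaries}\label{sec:hypo}

Throughout, $w(x)=W(|x|)$ with $W:[0,\infty)\to(-\infty,\infty]$. We keep the labels of \cite{SST}. The basic hypotheses are
\begin{itemize}
\item[(\textbf{H1})] $W$ is lower-semicontinuous on $[0,\infty)$;
\item[(\textbf{H2})] $w\in L^1_{\mathrm{loc}}(\rn)$.
\end{itemize}
At infinity we assume one of
\begin{itemize}
\item[(\textbf{H3a})] $\lim_{s\to\infty}W(s)=\infty$;
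\item[(\textbf{H3b})] $\lim_{s\to\infty}W(s)=0$.
\end{itemize}
In the second case existence is decided by the condition
\begin{itemize}
\item[(\textbf{HE})] $E(\bar\mu)\leq0$ for some $\bar\mu\in\Prob(\rn)$.
\end{itemize}

\begin{remark}\label{rmk:finite}
Under (\textbf{H1}) and either (\textbf{H3a}) or (\textbf{H3b}), $W$ is bounded below. So \eqref{eq:energy} is well defined in $(-\infty,\infty]$, and $I\geq\inf W$. Let $\rho_R$ be the uniform probability measure on the ball $B_R$ of radius $R$ about the origin. Since $x-y\in B_{2R}$ for $x,y\in B_R$,
\begin{equation}\label{eq:ball}
I\leq E(\rho_R)\leq\frac1{|B_R|}\int_{B_{2R}}|w(x)|\,dx .
\end{equation}
Thus $I$ is finite if (\textbf{H2}) also holds.
\end{remark}

We write $\mu_n\rightharpoonup\mu$ for weak convergence of probability measures, tested against bounded continuous functions. We use the following facts about probability measures on Euclidean spaces \cite[Theorems 2.1, 2.8 and 5.1]{Bil}.
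\begin{itemize}
\item[(a)] If $\mu_n\rightharpoonup\mu$, then $\mu(U)\leq\liminf_n\mu_n(U)$ for every open set $U$.
\item[(b)] If $\mu_n\rightharpoonup\mu$, then $\mu_n\times\mu_n\rightharpoonup\mu\times\mu$.
\item[(c)] (Prokhorov) Suppose $\{\mu_n\}$ is tight, that is, for each $\varepsilon>0$ there is a compact set $K$ with $\mu_n(K^c)\leq\varepsilon$ for all $n$. Then a subsequence converges weakly to a probability measure.
\end{itemize}
The first lemma is standard.

\begin{lemma}[Lower-semicontinuity]\label{lem:lsc}
Let $W$ be lower-semicontinuous and bounded below. If $\mu_n\rightharpoonup\mu$ in $\Prob(\rn)$, then $E(\mu)\leq\liminf_nE(\mu_n)$.
\end{lemma}

\begin{proof}
Let $c\in\R$ be a lower bound for $W$. The sets $U_t=\{(x,y):w(x-y)>c+t\}$ are open, and $E(\nu)=c+\int_0^\infty(\nu\times\nu)(U_t)\,dt$ for every $\nu\in\Prob(\rn)$. Now apply (b), (a) and Fatou's lemma.
\end{proof}

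Both existence theorems will be reduced to the case in which the tail of $W$ stays a positive distance above $I$:
\begin{itemize}
\item[(\textbf{HG})] $W$ is bounded below, $I$ is finite, and there are $\delta,r>0$ such that $W(s)\geq I+\delta$ for all $s>r$.
\end{itemize}
When (\textbf{HG}) holds, we set $C:=I-\inf W\geq0$ and fix a positive integer $k\geq 2C/\delta$. The next lemma is the heart of the proof.

\begin{lemma}[Tail estimate]\label{lem:tail}
Assume \textup{(\textbf{H1})} and \textup{(\textbf{HG})}. Let $\mu\in\Prob(\rn)$ and let $e$ be a unit vector such that $\mu(\{x\cdot e\leq0\})\geq\frac12$. Then
\begin{equation}\label{eq:tail}
\mu(\{x\cdot e>kr\})\leq\frac2\delta\,\bigl(E(\mu)-I\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=w-I$. Then $g\geq-C$ everywhere, and $g(x)\geq\delta$ for $|x|>r$. For every Borel set $A$,
\begin{equation}\label{eq:positive}
\int_A\!\int_A g(x-y)\,d\mu(y)\,d\mu(x)\geq0 .
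\end{equation}
Indeed, the left side is zero if $\mu(A)=0$, and otherwise it equals $\mu(A)^2\bigl(E(\nu)-I\bigr)$ for the probability measure $\nu=\mu|_A/\mu(A)$.

The $k$ slabs $\{(j-1)r<x\cdot e\leq jr\}$, $j=1,\dots,k$, are disjoint and have total mass at most $\frac12$. Choose $j$ so that the $j$th slab $S$ has $\mu(S)\leq\frac1{2k}$, and let $A=\{x\cdot e\leq jr\}$. The set $A\setminus S$ contains $\{x\cdot e\leq0\}$, so it has mass at least $\frac12$. Moreover, $|x-y|>r$ whenever $x\in A^c$ and $y\in A\setminus S$. Hence, for every $x\in A^c$,
\[
\int_A g(x-y)\,d\mu(y)\geq\delta\,\mu(A\setminus S)-C\,\mu(S)\geq\frac\delta2-\frac C{2k}\geq\frac\delta4 .
\]
Since $g$ is even, \eqref{eq:positive} applied to $A$ and to $A^c$ gives
\[
E(\mu)-I=\int_{\rn}\!\int_{\rn}g(x-y)\,d\mu(y)\,d\mu(x)
\geq2\int_{A^c}\!\int_A g(x-y)\,d\mu(y)\,d\mu(x)\geq\frac\delta2\,\mu(A^c).
\]
Splitting the integral is legitimate even if it is infinite, because $g$ is bounded below. As $A^c\supset\{x\cdot e>kr\}$, this proves \eqref{eq:tail}.
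\end{proof}

\section{Existence of Minimizers}\label{sec:existence}

We first carry out the direct method under (\textbf{HG}), and then treat the two kinds of behavior at infinity in turn. Recall that every real random variable $X$ has a median, that is, a number $m$ such that $X\leq m$ and $X\geq m$ each have probability at least $\frac12$. One can take the least $m$ for which the first condition holds.

\begin{proposition}\label{prop:gap}
Under \textup{(\textbf{H1})} and \textup{(\textbf{HG})}, every minimizing sequence has a subsequence which, after translations, converges weakly to a minimizer of $E$ in $\Prob(\rn)$.
\end{proposition}

\begin{proof}
Let $E(\mu_n)\to I$. Translate each $\mu_n$ so that $0$ is a median of each of the $N$ coordinates. This does not change the energy. Let $Q=[-kr,kr]^N$. Lemma \ref{lem:tail}, applied to the $2N$ vectors $\pm e_1,\dots,\pm e_N$, gives
\[
\mu_n(Q^c)\leq\frac{4N}\delta\,\bigl(E(\mu_n)-I\bigr)\longrightarrow0 .
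\]
Given $\varepsilon>0$, we therefore have $\mu_n(Q^c)\leq\varepsilon$ for all but finitely many $n$, and a larger cube serves for all $n$. So the sequence is tight. By (c), a subsequence converges weakly to some $\mu\in\Prob(\rn)$, and $E(\mu)\leq I$ by Lemma \ref{lem:lsc}.
\end{proof}

\begin{theorem}\label{thm:blow-up}
If \textup{(\textbf{H1})}, \textup{(\textbf{H2})} and \textup{(\textbf{H3a})} hold, then $E$ attains its infimum over $\Prob(\rn)$.
\end{theorem}

\begin{proof}
By Remark \ref{rmk:finite} and (\textbf{H3a}), condition (\textbf{HG}) holds with $\delta=1$ and $r$ large. Apply Proposition \ref{prop:gap}.
\end{proof}

We now come to the main theorem.

\begin{theorem}\label{thm:vanish}
If \textup{(\textbf{H1})}, \textup{(\textbf{H2})} and \textup{(\textbf{H3b})} hold, then \textup{(\textbf{HE})} is necessary and sufficient for $E$ to attain its infimum over $\Prob(\rn)$.
\end{theorem}

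\begin{proof}
Assume (\textbf{HE}), so that $I\leq E(\bar\mu)\leq0$. If $I=0$, then $\bar\mu$ is a minimizer. If $I<0$, then $W(s)\geq I/2$ for all large $s$. Together with Remark \ref{rmk:finite}, this gives (\textbf{HG}) with $\delta=|I|/2$, and Proposition \ref{prop:gap} yields a minimizer.

For necessity we spread out the mass, as in \cite{SST}. Given $\varepsilon>0$, choose $L$ such that $|w|\leq\varepsilon$ outside $B_L$. By \eqref{eq:ball},
\[
I\leq\frac1{|B_R|}\int_{B_L}|w(x)|\,dx+2^N\varepsilon\qquad\text{for all }R>0 .
\]
The integral is finite by (\textbf{H2}). Letting $R\to\infty$ and then $\varepsilon\to0$ gives $I\leq0$. Hence any minimizer can serve as $\bar\mu$ in (\textbf{HE}).
\end{proof}

\begin{remark}\label{rmk:diameter}
The tail estimate also controls the size of ground states. Assume (\textbf{H1}) and (\textbf{HG}), let $\mu$ be a minimizer, and let $e$ be any unit vector. Translate $\mu$ so that $0$ is a median of $x\cdot e$. The right side of \eqref{eq:tail} is zero, so applying the lemma to $\pm e$ gives $\supp\mu\subset\{|x\cdot e|\leq kr\}$. Thus the support has width at most $2kr$ in every direction, and
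\[
\diam(\supp\mu)\leq2kr .
\]
This is an explicit form of the uniform bounds in \cite[Theorem 1.4]{CCP} and \cite[Theorem 1.1]{Shu}. As in those papers, the potential need not be radial: all the proofs above use only that $w$ is even.
\end{remark}

\section{Stability and Condition (\textbf{HE})}\label{sec:stability}

In \cite[Proposition 4.1]{SST}, condition (\textbf{HE}) is related to the stability of statistical mechanics \cite{Ruelle}. For completeness we derive that relation by the sampling argument familiar from mean-field theory, for which we claim no novelty. It does not need the assumptions made in \cite{SST} on the growth of $W$.

\begin{proposition}\label{prop:stability}
For an upper-semicontinuous $W:[0,\infty)\to\R$, the following are equivalent:
\begin{itemize}
\item[\textup{(\textbf{S1})}] $w$ is stable, that is, there is $B\in\R$ such that $\sum_{i<j}w(x_i-x_j)\geq-Bn$ for all $n$ and all distinct $x_1,\dots,x_n\in\rn$;
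\item[\textup{(\textbf{S2})}] $E(\mu)\geq0$ for all $\mu\in\Prob(\rn)$.
\end{itemize}
\end{proposition}

\begin{proof}
Either condition, applied to two points, shows that $W$ is bounded below, so $E$ is well defined. Taking $\mu=\frac1n\sum_i\delta_{x_i}$ in (\textbf{S2}) gives (\textbf{S1}) with $B=W(0)/2$.

Conversely, assume (\textbf{S1}). The $n$-tuples satisfying its inequality form a closed set, by upper-semicontinuity, and the tuples of distinct points are dense. So the inequality holds on all of $(\rn)^n$. Integrating it against the $n$-fold product of $\mu$ gives $\frac12n(n-1)E(\mu)\geq-Bn$. Divide by $n^2$ and let $n\to\infty$.
\end{proof}

In particular, let $W$ be finite and continuous and satisfy (\textbf{H3b}). If $w$ is not stable, then $I<0$ and a ground state exists. If $w$ is stable, then $I=0$ and the ground states are exactly the probability measures of zero energy, if there are any.

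\end{document}
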